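\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}

\title{An Explicit Isotopy between Octonion Algebras with Isometric Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\Isom}{\mathbf{Isom}}
\newcommand{\bmu}{\bm{\mu}}
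\newcommand{\calL}{\mathcal{L}}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
By a theorem of Alsaody and Gille, an octonion algebra over a commutative ring whose norm is similar to that of a given octonion algebra $C$ is isomorphic to an isotope of $C$, with product $(xc)(\ol c y)$ for some $c$ of norm one. Their proof goes through triality and the geometry of $\mathrm{G}_2$--torsors.

We give a one-page proof, valid over every commutative ring, in which both $c$ and the isomorphism are given by formulae. It uses the simplicity of Clifford algebras over fields, the Skolem--Noether theorem for matrices over local rings, and a Moufang identity. We then deduce the two main theorems of Alsaody and Gille on torsors.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove, by a short computation, that the octonion algebras having the same norm as a given octonion algebra $C$ are its isotopes. We first recall the result and explain why a computation is enough.

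Over a general commutative ring, octonion algebras with isometric norms need not be isomorphic, as Gille showed in \cite{G}. Alsaody and Gille \cite{AG} then found all of them: an octonion algebra $C'$ has norm isometric, or merely similar, to that of $C$ exactly when it is isomorphic to an isotope $C^{a,b}$, with product $(xa)(by)$, where $a$ and $b$ have norm one. One can moreover take $b=\ol a$. They prove that the group scheme of related triples is the simply connected cover of the special orthogonal group, identify its quotient by $\bAut(C)$ with a product of two spheres by counting points over finite fields, and compare the kernels of several maps in non-abelian cohomology. Hildebrandsson \cite{H} has extended this method to base schemes. We know of no other proof that covers all rings.

Our starting point, which is classical, is that the norm determines the Clifford algebra. From this one gets an isomorphism $\varphi:\End(C')\to\End(C)$ taking left multiplications to left multiplications. Locally $\varphi$ is induced by an isomorphism of modules, and this makes $C'$ an isotope of $C$. The local isomorphisms are only unique up to scalars, however, and need not glue. This is the obstacle avoided by the hypothesis on the Picard group in the earlier result of Knus, Parimala and Sridharan \cite{KPS}.

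The observation made here is that nothing has to be glued if one applies $\varphi$ to the \emph{right} multiplications $R_x$ and to the conjugation $\kappa$ of $C'$. The formulae
\[h(x)=\varphi(R_x)(1),\qquad \ol c=\varphi(\kappa)(1)\]
make sense over the base ring itself, and the left Moufang identity shows that $h$ is an isomorphism from $C'$ to $C^{c,\ol c}$. The argument needs no group schemes, cohomology or triality, and does not use the known cases of fields and local rings.

Section \ref{sec_background} collects the textbook facts that we use and describes what is owed to earlier work. The main result, Theorem \ref{thm_main}, is proved in Section \ref{sec_isotopy}. The last two sections reverse the logical order of \cite{AG} and derive from it the main statements about torsors: the description of twists as isotopes (Theorem \ref{thm_twist}) and the equality of eight cohomology kernels (Theorem \ref{thm_kernel}). No result of \cite{AG} or \cite{KPS} is used in the proofs.

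Throughout, $R$ is an arbitrary commutative ring with unity, and an \emph{$R$--ring} is a commutative, associative, unital $R$--algebra. Isometries are bijective.

\section{Background}\label{sec_background}

\subsection{Octonion algebras and their isotopes}
An \emph{octonion algebra} is a unital $R$--algebra $C$, finitely generated and projective of constant rank $8$, with a multiplicative quadratic form $q$ which is regular. Regularity means that the polar form $\langle x,y\rangle=q(x+y)-q(x)-q(y)$ identifies $C$ with its dual. We put $\tr(x)=\langle x,1\rangle$ and $\kappa(x)=\ol x=\tr(x)1-x$, and write $L_x$ and $R_x$ for left and right multiplication by $x$. The sphere $q=1$ is denoted by $\bS_C$.

We use the usual rules of computation, for which see \cite{GPR} or \cite[V.7]{Kn}. The map $\kappa$ is an isometry and an involutive anti-automorphism, $q(1)=1$, and isomorphisms of octonion algebras are isometries. An element $x$ is invertible if and only if $q(x)\in R^*$, and then $x^{-1}=q(x)^{-1}\ol x$. Any two elements generate an associative unital subalgebra (Artin's theorem). Finally,
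\begin{gather}
\ol x(xy)=q(x)y=(yx)\ol x,\qquad
\langle xy,z\rangle=\langle y,\ol xz\rangle=\langle x,z\ol y\rangle,\label{eq_basic}\\
(uxu)y=u(x(uy)),\qquad y(uxu)=((yu)x)u.\label{eq_moufang}
\end{gather}
The identities \eqref{eq_moufang} are the left and right Moufang identities.

If $a,b\in C$ satisfy $q(ab)=1$, the \emph{isotope} $C^{a,b}$ (see \cite{McC}) is the module $C$ with the product $(xa)(by)$. It has the unity $b^{-1}a^{-1}$, and $q$ is multiplicative on it. It is therefore an octonion algebra with norm $q$.

\subsection{Clifford algebras}
The main theorem relies on two further standard facts.
\begin{enumerate}
\item[(A)] The Clifford algebra $\Cl=\Cl_0\oplus\Cl_1$ of a quadratic module commutes with base change. If the module is free, the products of distinct basis vectors in increasing order form a basis of $\Cl$. Over a field, the Clifford algebra of a regular form of even dimension is simple \cite[IV.1, IV.2]{Kn}.
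\item[(B)] If $R$ is local, every $R$--algebra automorphism of $\mathrm M_n(R)$ is inner \cite[III.5]{Kn}.
\end{enumerate}

\begin{Lma}\label{lem_simple}
Let $A\to B$ be a homomorphism of associative unital $R$--algebras which are finitely generated projective of the same constant rank. If $A/\mathfrak mA$ is simple for every maximal ideal $\mathfrak m$ of $R$, then it is an isomorphism.
\end{Lma}

\begin{proof}
Modulo each $\mathfrak m$ the map is injective, hence bijective. So its determinant is locally a unit.
\end{proof}

We denote the product in $\Cl(q)$ by a dot, and write $1_C$ for the unity of $C$ regarded as an odd element of $\Cl(q)$.

\begin{Lma}\label{lem_clifford}
There is an isomorphism $\alpha:\Cl(q)\to\End(C\oplus C)$ with
\[\alpha(x)=\begin{pmatrix}0&L_{\ol x}\\L_x&0\end{pmatrix}\qquad(x\in C).\]
It maps $\Cl_0(q)$ onto the block diagonal subalgebra $\End(C)\times\End(C)$, and $1_C\cdot x$ to $(L_x,L_{\ol x})$.
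\end{Lma}

\begin{proof}
The displayed matrix has square $q(x)\Id$ by \eqref{eq_basic}, so $\alpha$ exists. It is bijective by (A) and Lemma \ref{lem_simple}, both sides having rank $256$. The rest follows because even elements go to diagonal matrices and odd elements to antidiagonal ones.
\end{proof}

\subsection{The results of Knus--Parimala--Sridharan and Alsaody--Gille}
Lemma \ref{lem_clifford} is well known. Together with the Skolem--Noether theorem, it is the usual route to triality; see \cite{KPS} and \cite[\S 35]{KMRT}. A version of it appears in \cite[\S 3.2]{AG}, but is not used there to prove the main results.

The closest predecessor of our argument is \cite[Remark 4.7]{KPS}, which we quote from \cite[\S 2.4]{AG}. For connected rings with trivial Picard group, it describes the octonion algebras with norm $q$ by means of the products $(x(ya))a^{-1}$. Equation \eqref{eq_kps} below is this description over a local ring. Two other ingredients have counterparts in \cite{AG}: squaring is used to remove a $\bmu_2$--ambiguity in the proof of Theorem 6.6 there, and the effect of the maps $x\mapsto axa^{-1}$ on isotopes is computed in \S 7.1. What we add is Proposition \ref{prop_formula}, which obtains a global isomorphism directly from the Clifford algebra.

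\section{Isotopy}\label{sec_isotopy}

Let $C$ and $C'$ be octonion algebras over $R$ with norms $q$ and $q'$. We call $q'$ \emph{weakly similar} to $q$ if $(C',q')\simeq(\calL\otimes C,\theta\otimes q)$, where $\calL$ is an invertible module and $\theta$ is a quadratic form on $\calL$ taking unit values on local generators. Here $(\theta\otimes q)(\ell\otimes x)=\theta(\ell)q(x)$. Similarity is the case $\calL=R$.

\begin{Prp}\label{prop_phi}
If $q'$ is weakly similar to $q$, there are an isometry $g:C\to C'$ with $g(1)=1$ and an $R$--algebra isomorphism $\varphi:\End(C')\to\End(C)$ such that $\varphi(L_{g(x)})=L_x$ for all $x\in C$.
\end{Prp}

\begin{proof}
Identify $C'$ with $\calL\otimes C$ as a quadratic module, and define $f:C\to C'$ by $f(x)=(\Id\otimes R_x)(1_{C'})$. Locally $1_{C'}=\ell\otimes u$ with $\ell$ a generator and $\theta(\ell)q(u)=1$, and then $f(x)=\ell\otimes ux$. Thus $f$ is an isometry with $f(1)=1$. In particular it commutes with conjugation.

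Now $f$ induces an isomorphism $\Cl_0(q)\simeq\Cl_0(q')$. Applying Lemma \ref{lem_clifford} to both algebras and projecting onto the first factor, we obtain a surjective homomorphism
\[\psi:\End(C')\times\End(C')\to\End(C),\qquad \psi(L_{f(x)},L_{f(\ol x)})=L_x.\]
Put $\varphi(T)=\psi(T,T)$. This is an isomorphism by Lemma \ref{lem_simple}. The idempotent $e=\psi(1,0)$ is central in $\End(C)$, so it lies in $R$, and
\[\psi(T,T')=e\varphi(T)+(1-e)\varphi(T').\]
Hence $L_x=\varphi(L_{g(x)})$ for the isometry $g(x)=f(ex+(1-e)\ol x)$.
\end{proof}

\begin{Prp}\label{prop_formula}
With $\varphi$ as in Proposition \ref{prop_phi}, define $h:C'\to C$ and $c\in C$ by
\[h(x)=\varphi(R_x)(1),\qquad \ol c=\varphi(\kappa)(1),\]
where $R_x$ and $\kappa$ are taken in $C'$. Then $q(c)=1$, and $h:C'\to C^{c,\ol c}$ is an isomorphism of algebras.
\end{Prp}

\begin{proof}
Both assertions can be checked after localization, so let $R$ be local. By means of $g$ we view $C'$ as the module $C$ with a second product $*$, having the same unity, norm and conjugation. By (B) we have $\varphi(T)=UTU^{-1}$ for some linear automorphism $U$ of $C$, and the property of $\varphi$ reads
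\[U(x*y)=xU(y).\]
Taking $y=1$ gives $U(x)=xa$ with $a=U(1)$. Thus
\begin{equation}\label{eq_kps}
(x*y)a=x(ya).
\end{equation}
Since $1$ is in the image of $U$, the norm $q(a)$ is a unit, and $U^{-1}(1)=a^{-1}$. Therefore
\[h(x)=U(a^{-1}*x)=a^{-1}xa,\qquad \ol c=U\bigl(\ol{a^{-1}}\bigr)=q(a)^{-1}a^2.\]
So $h$ is bijective, and $c=q(a)a^{-2}$ has norm one. By \eqref{eq_kps}, the left Moufang identity and Artin's theorem, in this order,
\[h(x*y)=a^{-1}(x(ya))=(a^{-1}xa^{-1})(aya)=\bigl(h(x)a^{-2}\bigr)\bigl(a^2h(y)\bigr).\]
The last expression is $(h(x)c)(\ol c\,h(y))$.
\end{proof}

This gives the classification of \cite[Corollaries 6.7 and 6.9]{AG}.

\begin{Thm}[Alsaody--Gille]\label{thm_main}
For octonion algebras $C$ and $C'$ over any commutative ring $R$, with norms $q$ and $q'$, the following conditions are equivalent.
\begin{enumerate}
\item $q'$ is isometric to $q$.
\item $q'$ is similar to $q$.
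\item $q'$ is weakly similar to $q$.
\item $C'\simeq C^{c,\ol c}$ for some $c\in\bS_C(R)$.
\item $C'\simeq C^{a,b}$ for some $a,b\in\bS_C(R)$.
\end{enumerate}
\end{Thm}

\begin{proof}
The two propositions show that (3) implies (4). Since $C^{a,b}$ has norm $q$, (5) implies (1). The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are trivial.
\end{proof}

\begin{Rk}
Once the isometry $C'\simeq\calL\otimes C$ is given, the construction of $\varphi$, $h$ and $c$ involves no choices and commutes with localization. The proof therefore applies over any base scheme, and so also gives the equivalence of isometry and isotopy proved in \cite{H}.
\end{Rk}

\section{Twisting}\label{sec_twist}

We now turn to the formulation in terms of torsors under $\bG=\bAut(C)$. For an invertible $c\in C$, write $x*_cy=(xc)(c^{-1}y)$ for the product of $C^{c,c^{-1}}$. By the right Moufang identity, it is characterized by
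\begin{equation}\label{eq_star}
(x*_cy)c=x(yc).
\end{equation}

\subsection{Local triviality}
The next statement goes back to Bix \cite[Lemma 1.1]{B}. We deduce it from Theorem \ref{thm_main} by choosing a suitable element of trace zero, as is done over fields in \cite[\S 7.1]{AG}.

\begin{Prp}\label{prop_local}
Octonion algebras with isometric norms are isomorphic locally for the Zariski topology.
\end{Prp}

\begin{proof}
The modules are finitely presented, so we may assume that $R$ is local, with residue field $k$. By Theorem \ref{thm_main} it suffices to show that $(C,*_c)\simeq C$ for each invertible $c$.

Let $u$ be invertible of trace zero. Then $u^{-1}$ is a scalar multiple of $u$, so by the left Moufang identity the map $j(x)=uxu^{-1}$ satisfies $j(x)(uz)=u(xz)$. Hence
\[j(x)\bigl(j(y)(uc)\bigr)=u(x(yc))=u((x*_cy)c)=j(x*_cy)(uc).\]
By \eqref{eq_star}, $j$ is an isomorphism
\begin{equation}\label{eq_move}
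(C,*_c)\simeq(C,*_{uc}).
\end{equation}

Call $z\in C$ \emph{non-scalar} if its image in $C_k$ is not in $k1$. For such a $z$, the submodule $\{1,z\}^\perp$ is a direct summand of rank $6$. As $q_k$ cannot vanish on a subspace of dimension greater than $4$, it follows that $z$ is orthogonal to an invertible element of trace zero.

If $c$ is non-scalar, choose such an element $u$ orthogonal to $\ol c$. Then $\tr(uc)=\langle u,\ol c\rangle=0$, and two applications of \eqref{eq_move} give $(C,*_c)\simeq(C,*_{uc})\simeq(C,*_1)=C$. Otherwise, choose a non-scalar $z$ of trace one, and an invertible $u$ of trace zero orthogonal to $z$. Then $u$ is non-scalar, hence so is $uc$, and \eqref{eq_move} brings us back to the first case.
\end{proof}

\subsection{Twists by related triples}
Let $C_1=1^\perp$ and let $q_1$ be the restriction of $q$ to $C_1$. By regularity, $C_1$ is a direct summand of rank $7$. The form $q_1$ is non-singular (semiregular), since over a field the radical of its polar form lies in the line spanned by $1$, and $q(1)=1$. For $(M,p)$ equal to $(C,q)$ or $(C_1,q_1)$, recall that
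\[\Spin(p)(S)=\{s\in\Cl_0(p)_S^*\mid s\cdot M_S\cdot s^{-1}=M_S,\ s\cdot\sigma(s)=1\}\]
for each $R$--ring $S$, where $\sigma$ is the anti-automorphism fixing $M$ pointwise. Conjugation on $M$ gives the standard exact sequence of fppf sheaves \cite[Appendix C]{Co}
\begin{equation}\label{eq_spin}
1\to\bmu_2\to\Spin(p)\to\SO(p)\to1.
\end{equation}

The following lemma is one half of the classical description of $\Spin(q)$ by triples; compare \cite[\S 35]{KMRT} and \cite[\S 3.2]{AG}.

\begin{Lma}\label{lem_lift}
Let $f,g,h$ be isometries of $(C,q)$ with $f(xy)=g(x)h(y)$ for all $x,y\in C$. Then $s=\alpha^{-1}(\diag(h,f))$ lies in $\Spin(q)(R)$ and induces $g$ on $C$. In particular $g\in\SO(q)(R)$.
\end{Lma}

\begin{proof}
We have $L_{g(x)}=fL_xh^{-1}$, and taking adjoints gives $L_{\ol{g(x)}}=hL_{\ol x}f^{-1}$. Together these say that $s\cdot x\cdot s^{-1}=g(x)$. Each $\alpha(x)$ is self-adjoint on the orthogonal sum $C\oplus C$, so $\alpha$ carries $\sigma$ to the adjoint involution. Since $\diag(h,f)$ is an isometry, $s\cdot\sigma(s)=1$.
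\end{proof}

Following \cite{AG}, let $\RT(C)\subset\SO(q)^3$ be the group scheme of \emph{related triples} $\mathbf t=(t_1,t_2,t_3)$, defined by the relation
\begin{equation}\label{eq_related}
t_1(xy)=\ol{t_2(\ol x)}\ \ol{t_3(\ol y)},
\end{equation}
and let $\Pi:\RT(C)\to\bS_C^2$ be the map $\mathbf t\mapsto(t_3(1),t_2(1))$. Automorphisms of $C$ commute with $\kappa$ and lie in $\SO(q)$ by the lemma, so $\bG$ embeds diagonally in $\RT(C)$. We write $\mathbf W(C)$ for the sheaf of algebras $S\mapsto C_S$. The next theorem recovers Theorems 4.1, 4.2(2) and 4.6 of \cite{AG}, and its first step is the computation of \cite[Proposition 4.5]{AG}.

\begin{Thm}\label{thm_twist}
The map $\Pi$ is a $\bG$--torsor, locally trivial for the Zariski topology; in particular $\RT(C)/\bG\simeq\bS_C^2$. For $a,b\in\bS_C(R)$, the rule $(\mathbf t,x)\mapsto t_1(x)$ induces an isomorphism of sheaves of algebras
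\[\Pi^{-1}(a,b)\wedge^{\bG}\mathbf W(C)\xrightarrow{\sim}\mathbf W(C^{a,b}).\]
\end{Thm}

\begin{proof}
We claim that $\mathbf t\mapsto t_1$ is a $\bG$--equivariant isomorphism from $\Pi^{-1}(a,b)$ to $\Isom(C,C^{a,b})$. We argue on points over any $R$--ring. If $\Pi(\mathbf t)=(a,b)$, then setting $y=1$ and $x=1$ in \eqref{eq_related} gives
\begin{equation}\label{eq_recover}
\kappa t_2\kappa=R_at_1,\qquad\kappa t_3\kappa=L_bt_1.
\end{equation}
So $t_1$ determines $\mathbf t$, and \eqref{eq_related} says that $t_1$ is an isomorphism onto $C^{a,b}$.

Conversely, such an isomorphism $t_1$ is an isometry with $t_1(1)=b^{-1}a^{-1}$. Then \eqref{eq_recover} defines isometries $t_2,t_3$ which satisfy \eqref{eq_related}, with $t_3(1)=a$ and $t_2(1)=b$. By Lemma \ref{lem_lift}, $\kappa t_2\kappa$ lies in the normal subgroup $\SO(q)$ of $\bO(q)$, and hence so does $t_2$. For a triple of isometries, \eqref{eq_related} means that the triple preserves the trilinear form $\langle w,\ol x\,\ol y\rangle$. This form is cyclically symmetric, as
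\[\langle w,\ol x\,\ol y\rangle=\langle xw,\ol y\rangle=\langle y,\ol w\,\ol x\rangle.\]
Thus $t_3$ and $t_1$ lie in $\SO(q)$ as well, and the claim follows.

By Proposition \ref{prop_local}, $\Isom(C,C^{a,b})$ is a Zariski locally trivial $\bG$--torsor. Taking for $(a,b)$ the universal point over the coordinate ring of $\bS_C^2$ gives the first assertion. The map in the second assertion becomes the evaluation map $\Isom(C,C^{a,b})\wedge^{\bG}\mathbf W(C)\to\mathbf W(C^{a,b})$. It is an isomorphism wherever the torsor has a section, hence everywhere.
\end{proof}

\section{Variants}\label{sec_variants}

It remains to compare the torsors attached to the eight groups
\[\begin{array}{llll}
\bH_1=\Spin(q_1),&\bH_2=\Spin(q),&\bH_3=\SO(q),&\bH_4=\bO(q),\\
\bH_5=\SO(q_1),&\bH_6=\mathbf{PSO}(q),&\bH_7=\mathbf{GO}^+(q),&\bH_8=\mathbf{GO}(q).
\end{array}\]
Here $\mathbf{PSO}(q)=\SO(q)/\bmu_2$, while $\mathbf{GO}(q)$ is the group of similitudes and $\mathbf{GO}^+(q)$ that of proper similitudes.

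\subsection{The spin group in rank seven}
The maps between these groups are evident, except for $\bH_1\to\bH_2$ and $\bH_5\to\bH_3$ when $2$ is not invertible. The next lemma provides the first, and the second follows from it by \eqref{eq_spin}. By (A), $\Cl_0(q_1)$ is a subalgebra of $\Cl_0(q)$ and locally a direct summand of rank $64$. Let $\Delta\subset\End(C\oplus C)$ consist of the matrices $\diag(T,T)$.

\begin{Lma}\label{lem_seven}
The group $\Spin(q_1)$ is the subgroup of $\Spin(q)$ defined by the condition $\alpha(s)\in\Delta$.
\end{Lma}

\begin{proof}
Everything commutes with base change, so it suffices to consider $R$--points. For $u,v\in C_1$ we have $\alpha(u\cdot v)=-\diag(L_uL_v,L_uL_v)$. Thus $\alpha(\Cl_0(q_1))\subseteq\Delta$, and equality holds because both are locally direct summands of rank $64$.

If $s\in\Spin(q)(R)$ and $\alpha(s)\in\Delta$, then $s$ lies in $\Cl_0(q_1)$ and commutes with $1_C$. The isometry it induces therefore preserves $C_1$, and $s\in\Spin(q_1)(R)$.

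Conversely, let $s\in\Spin(q_1)(R)$ and $x\in C$. We must show that $y=s\cdot x\cdot s^{-1}$ lies in $C$. For $v\in C_1$ we have $y\cdot v+v\cdot y=\langle x,s^{-1}\cdot v\cdot s\rangle$. By regularity this linear form in $v$ equals $\langle x',v\rangle$ for some $x'\in C$. The odd element $z=y-x'$ then anticommutes with $C_1$, so $\alpha(z)$ commutes with $\Delta$. It follows that $\alpha(z)=\left(\begin{smallmatrix}0&\mu\\\lambda&0\end{smallmatrix}\right)$ with $\lambda,\mu\in R$. Anticommutation with $\alpha(v)$ gives $(\mu-\lambda)v=0$ for all $v\in C_1$, so $\lambda=\mu$. Thus $y=x'+\lambda1_C\in C$.
\end{proof}

Let $c\in\bS_C(R)$. By \eqref{eq_star}, an isomorphism $t:C\to C^{c,\ol c}$ satisfies $t(xy)c=t(x)(t(y)c)$. Lemma \ref{lem_lift}, applied to $(R_ct,t,R_ct)$, and Lemma \ref{lem_seven} thus give a morphism
\[s_c:\Isom(C,C^{c,\ol c})\to\Spin(q_1),\qquad s_c(t)=\alpha^{-1}(\diag(R_ct,R_ct)),\]
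such that $s_c(t)$ induces $t$ on $C$. For points $\gamma$ of $\bG$ we have
\begin{equation}\label{eq_equivariant}
s_c(t\gamma)=s_c(t)\cdot s_1(\gamma).
\end{equation}
In particular $s_1:\bG\to\bH_1$ is a homomorphism lifting the inclusion $\bG\subset\SO(q)$. The lift is unique, since the semisimple group $\bG$ has no non-trivial homomorphism to $\bmu_2$. So the maps $\bG\to\bH_i$ obtained from $s_1$ are those considered in \cite{AG}.

\subsection{Equality of the kernels}
We can now recover \cite[Theorem 6.6]{AG}. Recall that $H^1_\fppf(R,\bG)$ classifies the octonion algebras that are fppf locally isomorphic to $C$, the algebra $C'$ corresponding to the torsor $\Isom(C,C')$.

\begin{Thm}\label{thm_kernel}
For each $i=1,\dots,8$, the kernel $N_i$ of
\[H^1_\fppf(R,\bG)\to H^1_\fppf(R,\bH_i)\]
is the set $N$ of classes of the algebras $C^{c,\ol c}$ with $c\in\bS_C(R)$. This set is contained in $H^1_{\mathrm{Zar}}(R,\bG)$.
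\end{Thm}

\begin{proof}
The last assertion follows from Proposition \ref{prop_local}. By \eqref{eq_equivariant}, the map $s_c$ trivializes the $\bH_1$--torsor induced by $\Isom(C,C^{c,\ol c})$, so $N\subseteq N_1$. Each $\bH_i$ receives a map from $\bH_1$ and maps to $\bH_6$ or to $\bH_8$, compatibly with $\bG$. Hence
\[N\subseteq N_1\subseteq N_i\subseteq N_6\cup N_8.\]
If $[C']\in N_8$, then the norm $q'$ of $C'$ is similar to $q$. If $[C']\in N_6$, then its image in $H^1_\fppf(R,\SO(q))$ comes from $H^1_\fppf(R,\bmu_2)$. The latter set classifies the pairs $(\calL,\theta)$ of Section \ref{sec_isotopy} \cite[III.3]{Kn}, and the twist of $q$ by such a pair is $\theta\otimes q$. In both cases $q'$ is weakly similar to $q$, so $[C']\in N$ by Theorem \ref{thm_main}.
\end{proof}

\end{document}
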